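\documentclass{article}

\usepackage{amsmath,amssymb}
\begin{document}

\title{\bf A smooth bounce from exact generalized thermostatistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a flat universe in Einstein gravity, filled with ideal
gases whose density of states is deformed by a generalized uncertainty
principle, and treat the deformation exactly. At positive temperatures
the universe is always singular, and the maxima of the energy and
entropy densities reported earlier are effects of truncation. The
deformation, however, allows fermions to have a negative temperature.
We add such a gas to ordinary radiation with at least as many species,
and set the late-time vacuum energy to zero. We prove that a smooth,
geodesically complete bounce between two radiation eras occurs if and
only if the ratio of the two entropies lies in an explicit interval,
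which is never empty. The bounce survives heat exchange and moderate
shear, and has no gradient instability. For the quartic deformation,
the Friedmann equation of loop quantum cosmology and the standard
conservation law arise together as a controlled limit.
\begin{description}
\item[PACS numbers]
04.60.Bc, 98.80.Cq, 05.30.Fk
\item[Key Words]
Minimal Length, Negative Temperature, Bouncing Cosmology
\end{description}
\end{abstract}

\section{Introduction}
The hot Big Bang model accounts for the history of the universe from
nucleosynthesis onward, but it cannot be continued indefinitely into
the past. For matter obeying the usual energy conditions, general
relativity predicts an initial singularity \cite{HE}. A quantum theory
of gravity is expected to remove it, and in loop quantum cosmology
(LQC) corrections to the geometry indeed replace it by a bounce
\cite{LQC}. One may ask whether corrections to the matter alone can do
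the same. A natural setting for this question is the generalized
uncertainty principle (GUP) \cite{KMM}, in which a minimal length
reduces the number of states at high momentum \cite{Chang,Fityo} and so
changes the thermodynamics of radiation \cite{Mania}.

Vakili and Gorji \cite{VG}, following related work in Snyder space
\cite{Snyder}, computed the first GUP correction to the radiation era.
They found maxima of the energy and entropy densities, inferred a
minimal scale factor, and obtained a Friedmann equation resembling that
of LQC. A later study of curved momentum spaces found bounds of a
similar kind, but appealed to LQC dynamics to accommodate them
\cite{Curved}. For the quadratic GUP, the thermal integrals have
recently been evaluated at high temperature by Gour and Nandy
\cite{GN}. The work closest to ours is that of Vieira, Byrnes and Lewis
\cite{VBL}. They observed that an energy cutoff lets fermions reach
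negative temperatures \cite{Ramsey}, and that such a gas violates the
null energy condition. In their bounce, however, the pressure diverges
and the Hubble parameter jumps. Smooth bounces are known when a stiff
fluid of negative energy is postulated \cite{BV,FPP}, or when fermion
self-interactions are added \cite{AB,Pop}. Negative-energy radiation
does not in general suffice, since it scales like ordinary radiation
\cite{KB}. To our knowledge, no smooth and complete bounce has been
derived from the statistics of ideal gases with a minimal length.

Here we derive one, keeping the flat geometry, the Einstein equations,
the density of states and the adiabatic condition of Ref.~\cite{VG}. We
first show that the bounce proposed there does not exist, and that a
negative temperature is unavoidable. We then give a necessary and
sufficient condition for a nonsingular universe made of ordinary
radiation and a negative-temperature gas. The main step is an
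inequality between their equations of state, which holds to all orders
for a wide class of deformations.

Section 2 introduces this class and its density of states. Section 3
gives the exact thermodynamics and proves the inequality. Section 4
derives the bounce criterion, tests its robustness and compares with
LQC. Section 5 collects the results and their limitations.

\section{The deformed algebra and its density of states}
In units $\hbar=c=k_{_B}=1$, consider
\begin{equation}\label{alg}
[\hat q_i,\hat p_j]=iF(\hat p)\,\delta_{ij},\qquad
[\hat p_i,\hat p_j]=0,
\end{equation}
with $[\hat q_i,\hat q_j]$ fixed by the Jacobi identity. We assume that
$F$ is positive and continuously differentiable on $[0,\infty)$, that
$F(0)=1$, and that
\begin{equation}\label{m}
m(p)=\frac{pF'(p)}{F(p)}\quad
\mbox{is nondecreasing and not identically zero.}
\end{equation}
Since $m(0)=0$, the function $F$ is nondecreasing. The class contains
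$F=e^{\beta^2p^2}$ and the whole family of Ref.~\cite{VG},
\begin{equation}\label{family}
F(p)=1+(\beta p)^{2n},\qquad n\geq1 .
\end{equation}

The classical Poisson matrix has determinant $F^6$, so the Liouville
measure is $d^3q\,d^3p/F^3$ \cite{Chang,Fityo}. The number of states
per unit volume with momentum below $p$ is therefore
\begin{equation}
{\cal N}(p)=\frac{1}{2\pi^2}\int_0^p\frac{p'^2\,dp'}{F(p')^3}.
\end{equation}
We denote the total number and the total energy of these states by
\begin{equation}
N=\int_0^\infty d{\cal N},\qquad E=\int_0^\infty p\,d{\cal N}.
\end{equation}
If $m(\infty)\leq4/3$, then $F\leq F(1)p^{4/3}$ for $p\geq1$, and $E$
diverges. If $m(\infty)>4/3$, then $F$ grows at least as a larger
power, and both $E$ and $N$ are finite. For the family (\ref{family})
they are Euler Beta functions,
\begin{equation}\label{NE}
N=\frac{B\big(\frac{3}{2n},3-\frac{3}{2n}\big)}{4\pi^2n\beta^3},\qquad
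E=\frac{B\big(\frac{2}{n},3-\frac{2}{n}\big)}{4\pi^2n\beta^4}.
\end{equation}

We shall also need the function
\begin{equation}\label{phi}
\phi(p)=\frac{{\cal N}(p)}{p\,{\cal N}'(p)}
=\int_0^1y^2\left[\frac{F(p)}{F(yp)}\right]^3dy .
\end{equation}
The derivative of $\ln[F(p)/F(yp)]$ with respect to $\ln p$ is
$m(p)-m(yp)\geq0$. Hence $\phi$ is nondecreasing. It starts from
$\phi(0)=1/3$ and exceeds this value wherever $F>1$.

\section{Exact thermodynamics of the early universe}
By a \emph{sector} we mean a set of massless species in mutual
equilibrium at zero chemical potential. For $g_-$ bosonic and $g_+$
fermionic degrees of freedom at temperature $T>0$, the pressure is
\begin{equation}\label{Pdef}
P=T\int_0^\infty\left[-g_-\ln(1-e^{-p/T})
+g_+\ln(1+e^{-p/T})\right]d{\cal N}.
\end{equation}
The entropy density is $s=dP/dT$, and the enthalpy density is
$h=\rho+P=Ts$, so that $d\rho=T\,ds$. Integrating (\ref{Pdef}) by
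parts gives
\begin{equation}\label{rhoP}
\rho=\int pW\,d{\cal N},\qquad P=\int\phi\,pW\,d{\cal N},\qquad
W=\frac{g_-}{e^{p/T}-1}+\frac{g_+}{e^{p/T}+1}.
\end{equation}
These are smooth functions of $T$. Since $\partial W/\partial T>0$, and
since $w=P/\rho$ is an average of $\phi$, we have at every temperature
\begin{equation}\label{mono}
\frac{d\rho}{dT}>0,\qquad \frac{ds}{dT}>0,\qquad
c^2\equiv\frac{dP}{d\rho}>0,\qquad w>\frac13 .
\end{equation}
Thus neither $\rho$ nor $s$ has a maximum. The maxima in
Ref.~\cite{VG} arise because the truncated weight $1-3(\beta p)^{2n}$
becomes negative, whereas $F^{-3}$ does not.

As $T\to0$, dominated convergence gives the usual laws
\begin{equation}\label{low}
\rho\simeq\frac{\pi^2g_0}{30}T^4,\qquad
s\simeq\frac{2\pi^2g_0}{45}T^3,\qquad g_0=g_-+\frac78g_+ .
\end{equation}
For high temperatures, suppose that $E<\infty$ and $g_->0$. The bounds
$T-p/2\leq p/(e^{p/T}-1)\leq T$ and the relation $ds=d\rho/T$ give
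\begin{equation}\label{high}
\rho=g_-NT+O(1),\qquad s=g_-N\ln\rho+O(1),
\end{equation}
in agreement with Ref.~\cite{GN} for $n=1$.

We now turn to a negative temperature $T=-\theta$. For bosons the
partition function does not exist. For fermions the integral
(\ref{Pdef}) converges exactly when $E<\infty$, so it is the
deformation that makes such states possible. Following Ref.~\cite{VBL},
we describe $\tilde g$ such population-inverted species by their holes.
The identity $\ln(1+e^{p/\theta})=p/\theta+\ln(1+e^{-p/\theta})$ gives
\begin{equation}\label{inv}
\rho_{\rm inv}=\tilde gE-\rho_2,\qquad
P_{\rm inv}=-\tilde gE-P_2,\qquad s_{\rm inv}=s_2 .
\end{equation}
Here the index 2 refers to a Fermi gas with $\tilde g$ degrees of
freedom at the positive temperature $\theta$. As $\theta\to\infty$ this
hole gas saturates:
\begin{equation}\label{sat}
\rho_2\to\rho_*\equiv\tfrac12\tilde gE,\qquad
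s_2\to s_*\equiv\tilde gN\ln2,\qquad h_2=\theta s_2\to\infty .
\end{equation}

Let the index 1 refer to an ordinary sector at temperature $T>0$.
Whenever both sectors are present we assume
\begin{equation}\label{gs}
g_-\geq1,\qquad \tilde g\leq g_-+g_+ .
\end{equation}
To compare them, consider the ratio of their occupation numbers,
\begin{equation}\label{L}
L(p)=\frac{W_1}{W_2}=\frac{g_-\coth(p/2T)+g_+}{\tilde g}\;
\frac{e^{p/\theta}+1}{e^{p/T}+1}.
\end{equation}
Suppose that $\rho_1\leq\rho_2$. Then $\theta>T$, because otherwise
(\ref{gs}) would give $L>1$ for all $p$, and hence $\rho_1>\rho_2$. The
first factor in (\ref{L}) is strictly decreasing in $p$. So is the
second, since its logarithmic derivative is
\[
\frac{1}{\theta\,(1+e^{-p/\theta})}-\frac{1}{T\,(1+e^{-p/T})}<0 .
\]
Let $\langle\cdot\rangle$ be the average in the probability measure
$d\mu=pW_2\,d{\cal N}/\rho_2$. By (\ref{rhoP}), $w_2=\langle\phi\rangle$
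and $w_1=\langle\phi L\rangle/\langle L\rangle$. As in Chebyshev's
integral inequality, we write
\begin{equation}
w_1-w_2=\frac{1}{2\langle L\rangle}\iint
[\phi(p)-\phi(p')]\,[L(p)-L(p')]\,d\mu(p)\,d\mu(p') .
\end{equation}
This is negative, because $L$ is strictly decreasing while $\phi$ is
nondecreasing and not constant. We have proved the comparison
\begin{equation}\label{stiff}
\rho_1\leq\rho_2\quad\Longrightarrow\quad w_2>w_1>\frac13 .
\end{equation}
In words, the holes are stiffer than the radiation whenever they carry
at least as much energy.

\section{Cosmological consequences}
For a spatially flat Friedmann--Robertson--Walker metric with scale
factor $a$ and $H=\dot a/a$, the Einstein equations are
\begin{equation}\label{FRW}
H^2=\kappa\rho_{\rm tot},\qquad
\dot H=-4\pi G(\rho_{\rm tot}+P_{\rm tot}),\qquad
\kappa=\frac{8\pi G}{3}.
\end{equation}
We allow a constant vacuum energy $\rho_{\rm vac}$. Except in
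section \ref{robust}, each sector conserves its entropy $S_i=s_ia^3$.

We call a solution \emph{nonsingular} if it is causally geodesically
complete and its curvature, which is polynomial in $H$ and $\dot H$, is
bounded. Along a causal geodesic
$(dt/d\lambda)^2=\epsilon+K^2/a^2$, with $\epsilon=0$ or $1$ and $K$
constant. Completeness therefore holds if the solution exists for all
$t$ and $a$ has a positive lower bound.

\subsection{Positive temperatures}
Consider finitely many sectors at positive temperatures, with total
density $\rho_{\rm gas}$, and any value of $\rho_{\rm vac}$. From
(\ref{mono}) we get $\dot H\leq-2\kappa\rho_{\rm gas}<0$. Reversing
time if necessary, we may assume $H(t_0)>0$ at some $t_0$. At earlier
times both $H$ and $\rho_{\rm gas}$ are larger, so that
\begin{equation}
\dot H\leq-\frac{2H^2}{1+|\rho_{\rm vac}|/\rho_{\rm gas}(t_0)},
\qquad t\leq t_0 .
\end{equation}
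Since $1/H$ must remain positive, the solution ends at a finite time in
the past. Some temperature diverges there, for otherwise the equations
could be continued. Then $\dot H=-4\pi G\sum_iT_is_i$ diverges, and
with it the invariant $R_{\mu\nu}R^{\mu\nu}-R^2/4=3\dot H^2$.

Hence, as the singularity theorems \cite{HE} lead one to expect,
\emph{no deformation in our class removes the singularity at positive
temperatures.} For the gas of Ref.~\cite{VG}, equation (\ref{high})
gives
\begin{equation}
\rho=\exp\left[\frac{S}{g_-Na^3}+O(1)\right]\qquad(a\to0),
\end{equation}
which grows faster than any power of $1/a$. Even in the truncated model
of that paper, $\rho$ is positive at the minimal scale factor, so $H$
does not vanish there.

\subsection{The bounce criterion}
Now let $E<\infty$, and take an ordinary and an inverted sector
satisfying (\ref{gs}). We may also include dust. By (\ref{inv}),
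\begin{equation}\label{tot}
\rho_{\rm tot}(a)=\rho_1-\rho_2+\rho_x,\qquad
\rho_x=\rho_\Lambda+\frac{M}{a^3},\qquad
\rho_\Lambda=\rho_{\rm vac}+\tilde gE .
\end{equation}
We take $M\geq0$ and $\rho_\Lambda\geq0$. The constant $\rho_\Lambda$
is the vacuum energy that remains at late times. As in any model with a
radiation era, it must be adjusted to be small, which here means
$\rho_{\rm vac}\simeq-\tilde gE$.

By (\ref{sat}), the function (\ref{tot}) is smooth for $a>a_*$ and
continuous at $a_*$, where
\begin{equation}
a_*=(S_2/s_*)^{1/3}.
\end{equation}
With $h_x=M/a^3\leq\rho_x$, the second equation in (\ref{FRW}) reads
\begin{equation}\label{Hdot}
\dot H=\frac{\kappa}{2}\,a\,\frac{d\rho_{\rm tot}}{da}
=4\pi G\,(h_2-h_1-h_x).
\end{equation}
At a zero of $\rho_{\rm tot}$ we have $\rho_2=\rho_1+\rho_x\geq\rho_1$,
and the comparison (\ref{stiff}) gives
\begin{equation}\label{cross}
h_2=(1+w_2)(\rho_1+\rho_x)>(1+w_1)\rho_1+\rho_x\geq h_1+h_x .
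\end{equation}
So $\rho_{\rm tot}$ has positive slope at each of its zeros in
$(a_*,\infty)$, and can have at most one. There are two cases.

Suppose first that $\rho_{\rm tot}(a_*)\geq0$. Because $h_2\to\infty$,
the slope of $\rho_{\rm tot}$ tends to $+\infty$ as $a\downarrow a_*$.
Hence $\rho_{\rm tot}\geq a-a_*$, up to a positive constant factor,
near $a_*$. It stays positive for all larger $a$, since it cannot reach
zero from above. The time $\int da/(a\sqrt{\kappa\rho_{\rm tot}})$
needed to reach $a_*$ is finite, and $\dot H$ diverges there. This is a
sudden singularity \cite{Barrow}, of the kind met in Ref.~\cite{VBL}.

Suppose next that $\rho_{\rm tot}(a_*)<0$. Any solution has
$\rho_{\rm tot}\geq0$, so there is a unique zero $a_b>a_*$, and the
motion is confined to $a\geq a_b$. The zero is simple. It is therefore
reached in a finite time, and $\dot H>0$ there. The system formed by
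$\dot a=aH$ and (\ref{Hdot}) is smooth near this point, so the solution
passes through it smoothly and symmetrically. All the densities
$\rho_i$ and $h_i$ are largest at $a_b$, where they are finite. Hence
$H$ and $\dot H$ are bounded, and the solution exists for all $t$.

We conclude that \emph{a solution is nonsingular if and only if}
\begin{equation}\label{crit}
\rho_1(a_*)+\rho_x(a_*)<\rho_* ,
\end{equation}
\emph{and it then has exactly one bounce.} Since
$\rho_1+\rho_x=\rho_2<\rho_*$ at the bounce, every nonsingular solution
obeys at all times
\begin{equation}\label{bounds}
\rho_1<\rho_*,\qquad s_1<s_1(\rho_*),\qquad H^2<\kappa\rho_* ,
\end{equation}
where $s_i(\rho)$ denotes the entropy density of sector $i$ at energy
density $\rho$. These bounds do not depend on the initial data. They
are exact versions of the bounds sought in Ref.~\cite{VG}.

From now on we set $\rho_x=0$. The only parameter is then the entropy
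ratio $r=S_1/S_2$. Define
\begin{equation}
Q(\rho)=\frac{s_1(\rho)}{s_2(\rho)},\qquad 0<\rho\leq\rho_* .
\end{equation}
From $d\rho=T\,ds$ and (\ref{stiff}) we find, for $\rho<\rho_*$,
\begin{equation}
\frac{d\ln Q}{d\ln\rho}=\frac{1}{1+w_1(\rho)}-\frac{1}{1+w_2(\rho)}>0 .
\end{equation}
By (\ref{low}) and (\ref{sat}), $Q$ thus increases strictly from $r_-$
to $r_+$, where
\begin{equation}\label{window}
r_-=\left(\frac{8g_0}{7\tilde g}\right)^{1/4},\qquad
r_+=\frac{s_1(\tilde gE/2)}{\tilde gN\ln2}.
\end{equation}
Here and below $g_0$ refers to the ordinary sector. Along the evolution
$s_1=rs_2$, so $\rho_1>\rho_2$ is equivalent to $r>Q(\rho_2)$. Thus
there is no solution for $r\leq r_-$, and (\ref{crit}) becomes $r<r_+$.
For $r>r_-$, equation (\ref{low}) gives $\rho_{\rm tot}\simeq C/a^4$ at
large $a$, with $C>0$. This proves our main result.

\begin{quote}
\emph{Let $F$ satisfy (\ref{m}) with $E<\infty$, and let (\ref{gs})
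hold. The flat universe filled with the two sectors is nonsingular if
and only if $r_-<S_1/S_2<r_+$. This interval is never empty. Each such
universe has a single smooth bounce and is radiation dominated,
$a\propto|t|^{1/2}$, as $t\to\pm\infty$.}
\end{quote}

Together with the previous subsection, this also identifies the
deformations that work. \emph{A deformation in our class admits a
nonsingular flat universe of ideal gases and vacuum energy if and only
if $m(\infty)>4/3$.} In particular, every member of (\ref{family})
does.

The entropy ratio need not be finely tuned. When $g_0/\tilde g\to\infty$
at fixed $\tilde g$, the ordinary sector is cold at the density
$\rho_*$, and (\ref{low}) gives
\begin{equation}
\frac{r_+}{r_-}\to\frac43\left(\frac{7\pi^2}{240}\right)^{1/4}
\frac{(E/2)^{3/4}}{N\ln2}.
\end{equation}
By (\ref{NE}), this is about $3.2$ for $n=1$ and $2.1$ for $n=2$.

\subsection{Heat exchange, shear and perturbations}\label{robust}
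A system at negative temperature gives heat to any system at positive
temperature \cite{Ramsey}. If this happens at a rate $J\geq0$ per unit
volume, then
\begin{equation}\label{heat}
\dot\rho_i=J-3Hh_i\quad(i=1,2),\qquad
H^2=\kappa(\rho_1-\rho_2),\qquad \dot H=4\pi G(h_2-h_1).
\end{equation}
The total entropy grows at the rate $a^3J(1/T+1/\theta)$. We allow any
locally Lipschitz $J(\rho_1,\rho_2)$ with $0\leq J\leq\gamma\rho_2$,
where $\gamma>0$ is an arbitrary constant.

Take a solution with $H(0)=0$; there is one for each value
$\rho_1=\rho_2\in(0,\rho_*)$. By (\ref{stiff}), $\dot H>0$ at every
zero of $H$, so $H$ has the sign of $t$. For $t<0$ both densities
increase with $t$, and so lie below their value at the bounce. For
$t>0$ and $\rho_1>\rho_*$,
\[
\dot\rho_1\leq\gamma\rho_*-4\rho_1\sqrt{\kappa(\rho_1-\rho_*)} .
\]
Hence $\rho_1$, $h_1$ and $H$ are bounded.

It remains to exclude saturation of the holes. Their distance from it
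is
\[
\Delta\equiv\rho_*-\rho_2=\frac{\tilde g}{2}
\int p\tanh\frac{p}{2\theta}\,d{\cal N}.
\]
Both $\theta\Delta$ and $s_2$ increase with $\theta$. So there is a
constant $b>0$ with $h_2\Delta\geq b$ for $\rho_2\geq\rho_*/2$, and
therefore $h_2\geq b/\Delta-2b/\rho_*$ for all $\rho_2$. For $t>0$ we
also have $\dot\Delta\geq-\gamma\rho_*$, so that
$\Delta(t)\leq\Delta(t_1)+\gamma\rho_*(t_1-t)$ for $0\leq t\leq t_1$.
Fix a small $\tau>0$ and integrate the last equation in (\ref{heat})
over $[t_1-\tau,t_1]$, with $t_1\geq\tau$. The result is
\begin{equation}
\frac{\sup H}{4\pi G}\geq\frac{b}{\gamma\rho_*}
\ln\left(1+\frac{\gamma\rho_*\tau}{\Delta(t_1)}\right)
-\tau\left(\frac{2b}{\rho_*}+\sup h_1\right).
\end{equation}
This bounds $\Delta(t_1)$ away from zero, uniformly in $t_1$. Thus
$h_2$, $w_2$ and $\dot H$ are bounded. Finally, $|\dot\rho_2|/\rho_2$
is bounded and $\rho_1\geq\rho_2$, so neither density vanishes at a
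finite time. The solution exists for all $t$, with $a\geq a(0)$.
Therefore \emph{every solution of (\ref{heat}) that passes through
$H=0$ is nonsingular}, however large $\gamma$ is. Its late-time
behavior depends on $J$.

For the rest of the paper we return to $J=0$ and $r_-<r<r_+$. In a
Bianchi I universe with mean scale factor $a$, the directional
expansion rates are $H+\sigma_j/a^3$, with constant $\sigma_j$, and
\begin{equation}
H^2=\frac{\kappa}{a^6}\,[\Sigma-D(a)],\qquad
D=a^6(\rho_2-\rho_1),\qquad
\Sigma=\frac{1}{6\kappa}\sum_j\sigma_j^2 .
\end{equation}
The function $D$ is positive on $[a_*,a_b)$ and negative beyond $a_b$.
If $0<\Sigma<D(a_*)$, a universe contracting from large $a$ meets the
largest root of $D=\Sigma$, which lies in $(a_*,a_b)$. This root is
simple unless $\Sigma$ is a critical value of $D$, and by Sard's
theorem such values have measure zero. At a simple root the volume
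bounces as before. Since $a\propto|t|^{1/2}$ at large $|t|$, the
integral $\int dt/a^3$ converges, so all three scale factors stay
within constant multiples of $a$. Thus \emph{the universe remains
nonsingular for almost every $\Sigma<D(a_*)$.}

Lastly, consider scalar perturbations of the isotropic bounce, treating
each sector as a perfect fluid, as in Refs.~\cite{BV,FPP}. We use the
longitudinal gauge, with metric potential $\Phi$, velocity potentials
$V_i$ and $\zeta_i=\delta s_i/s_i-3\Phi$. A prime now denotes a
derivative in conformal time, and ${\cal H}=aH$. For wave number $k$,
the continuity, Euler and momentum constraint equations are
\begin{align}
\zeta_i'&=k^2V_i,\nonumber\\
V_i'&=-{\cal H}(1-3c_i^2)V_i-c_i^2\zeta_i-(1+3c_i^2)\Phi,\\
\Phi'&=-{\cal H}\Phi-4\pi Ga^2(h_1V_1-h_2V_2).\nonumber
\end{align}
The coefficients are smooth where $H$ or $h_1-h_2$ vanishes. By
(\ref{mono}), both $c_i^2$ are positive, so the quantity
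\begin{equation}
{\cal E}=\sum_{i=1}^2\left[c_i^2\zeta_i^2+(1+k^2)V_i^2\right]
+(1+k^2)\Phi^2
\end{equation}
is positive definite. In ${\cal E}'$ the terms $k^2c_i^2\zeta_iV_i$
cancel, and each remaining term is bounded by a $k$-independent
multiple of ${\cal E}$. On any finite interval we thus have
$|{\cal E}'|\leq C{\cal E}$, with $C$ independent of $k$. Hence
\emph{scalar perturbations cross the bounce with an amplification that
is bounded uniformly in $k$}, and there is no gradient instability.

\subsection{Low-temperature bounces and the case $n=2$}
For the family (\ref{family}) we can describe the lower end of the
interval (\ref{window}) explicitly. Put $y=(\beta p)^{2n}$ and insert
the bound $0\leq(1+y)^{-3}-1+3y\leq6y^2$ into the integrals for $\rho$
and $s$. This reproduces the expansions of Ref.~\cite{VG}. The two laws
in (\ref{low}) are multiplied by $1-(1+2n/3)\eta+O(\eta^2)$ and
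$1-(1+n/2)\eta+O(\eta^2)$ respectively, where
\begin{equation}
\eta=\chi\,\frac{g_n}{g_0}(\beta T)^{2n},\qquad
\chi=\frac{135}{\pi^4}\Gamma(2n+3)\zeta(2n+4),
\end{equation}
and $g_n=g_-+(1-2^{-2n-3})g_+$. It is the entropy density, and not the
temperature, that scales as a power of $a$. We therefore eliminate $T$
and find
\begin{equation}\label{rhos}
\rho=u\left[1+Au^{n/2}+O(u^n)\right],\qquad
u=\frac34\left(\frac{45}{2\pi^2g_0}\right)^{1/3}s^{4/3}\propto a^{-4},
\end{equation}
with
\begin{equation}
A=\frac{\chi}{3}\,\frac{g_n}{g_0}
\left(\frac{30\beta^4}{\pi^2g_0}\right)^{n/2}>0 .
\end{equation}
At fixed entropy the correction to $\rho$ is positive, opposite in sign
to that of LQC. The holes supply the required sign. For them $g_0$ is
replaced by $7\tilde g/8$ and $g_n$ by $(1-2^{-2n-3})\tilde g$. By
(\ref{gs}) this lowers $g_0$ and raises $g_n/g_0$, so $A_2>A_1$.

Let $\delta=(r/r_-)^{4/3}-1$ be small and positive. Then
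$u_1=(1+\delta)u_2$, and
\begin{equation}
\rho_{\rm tot}=\delta\,u_2-\left[A_2-A_1(1+\delta)^{1+n/2}\right]
u_2^{1+n/2}+O(u_2^{1+n}).
\end{equation}
This changes sign at $u_2^{n/2}=[1+O(\delta)]\,\delta/(A_2-A_1)$. Since
$\rho_{\rm tot}$ has only one zero, that point is the bounce, and
$u_2^{n/2}=O(\delta)$ during the entire evolution. In terms of the net
radiation density $\bar\rho=u_1-u_2$ we obtain, uniformly in time,
\begin{equation}\label{LQCn}
H^2=\frac{8\pi G}{3}\,\bar\rho\left[1-\big(1+O(\delta)\big)
\left(\frac{\bar\rho}{\rho_c}\right)^{n/2}\right],\qquad
\dot{\bar\rho}+4H\bar\rho=0,
\end{equation}
where $\rho_c=\delta^{1+2/n}(A_2-A_1)^{-2/n}$. Both $\beta T$ and
$\beta\theta$ are $O(\delta^{1/2n})$ at all times, so the expansion is
never used outside its range of validity.

For $n=2$ we have $\chi=72\pi^4/7$, and
\begin{equation}
\rho_c=\frac{7\delta^2}{720\pi^2\beta^4}
\left[\frac{127}{98\,\tilde g}
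-\frac{g_-+\frac{127}{128}g_+}{(g_-+\frac78g_+)^2}\right]^{-1}.
\end{equation}
As $\delta\to0$, equation (\ref{LQCn}) becomes the effective LQC
equation for radiation \cite{LQC},
\begin{equation}
H^2=\frac{8\pi G}{3}\,\bar\rho\left(1-\frac{\bar\rho}{\rho_c}\right),
\qquad\mbox{with solution}\quad
a=a_b\left(1+\frac{32\pi G}{3}\rho_ct^2\right)^{1/4}.
\end{equation}
Ref.~\cite{VG} obtained an equation of this form, but for a density
that does not obey the standard conservation law, and noted this as the
difference from LQC. Here that law holds exactly, and the point
$H=0$ is actually reached.

\section{Summary}
We have treated the thermostatistics of the GUP without truncation. At
positive temperatures the deformed gas is stiffer than ordinary
radiation, and the initial singularity remains. When the one-particle
states have a finite total energy per unit volume, fermions can also be
population inverted. Their holes are stiffer than radiation of equal or
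lower energy density, so that every zero of the Hubble parameter is a
bounce. This led to the criterion (\ref{crit}) and, for pure radiation,
to the nonempty interval (\ref{window}) of entropy ratios. Inside this
interval the universe is smooth and geodesically complete, obeys the
bounds (\ref{bounds}), and ends in a radiation era. The bounce
tolerates heat exchange and shear, and for $n=2$ its low-temperature
limit is the bounce of LQC.

These results concern semiclassical ideal gases, and they do not by
themselves give a realistic model. The inversion is an initial
condition, which we have shown to be necessary but have not explained.
The holes have negative energy relative to the filled state, and we
have not included the spontaneous decay of that state. For ghost
fields, the analogous gravitational decay limits the cutoff to a few
MeV \cite{CJM}, so a Planckian $\beta$ would need a mechanism that
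suppresses it. The sound speed of the holes is close to $1/\sqrt3$ near
$r_-$, but exceeds unity at the bounce near $r_+$. Nonlinear stability
under inhomogeneous perturbations is left open.

\end{document}
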